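\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Similarity of quasi-homogeneous operators]{Differential operators and the similarity of quasi-homogeneous holomorphic curves and operators in the Cowen-Douglas class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the similarity theorem of Jiang, Ji and Misra for quasi-homogeneous holomorphic curves. A curve of valency at least $2$ is similar to the direct sum of its atoms. Two curves of the same valency less than $2$ with the same second fundamental forms are similar only if they are equal. We write each intertwiner as a matrix of differential operators and read off the leading coefficients. The only estimate needed is the growth of the norms of monomials, and all ranks are treated at once. Strong irreducibility in valency less than $2$ follows as an application.
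\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal H$ be a separable Hilbert space over $\mathbb C$ and let $\mathbb D$ be the open unit disc. The Cowen-Douglas class $B_n(\mathbb D)$ of \cite{CD} consists of the bounded operators $T$ on $\mathcal H$ such that $T-w$ is onto and has an $n$-dimensional kernel for each $w\in\mathbb D$, and these kernels span a dense subspace. Such an operator is encoded by $t(w)=\ker(T-w)$. This is a \emph{holomorphic curve} of rank $n$, that is, a family of $n$-dimensional subspaces admitting a holomorphic frame. Two curves $t$ and $\tilde t$ are \emph{similar} if a bounded invertible operator carries $t(w)$ onto $\tilde t(w)$ for every $w$. Two operators in $B_n(\mathbb D)$ are similar exactly when their curves are.

Unitary equivalence in $B_n(\mathbb D)$ is decided by the curvature and its covariant derivatives \cite{CD}, but similarity is much harder to detect. For homogeneous operators it was settled by Kor\'anyi and Misra \cite{KM2}. For $\lambda>0$, let $\mathbb A^{(\lambda)}$ be the Hilbert space of holomorphic functions on $\mathbb D$ with reproducing kernel $(1-z\bar w)^{-\lambda}$. They showed that every homogeneous operator in $B_n(\mathbb D)$ is similar to a direct sum of adjoints of multiplication by $z$ on such spaces. Jiang, Ji and Misra \cite{JJM} then introduced the following class.

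\begin{defn}\label{def}
Let $\lambda_0>0$, $\Lambda\geq0$ and $\lambda_i=\lambda_0+i\Lambda$. Put
$\mathcal H=\mathbb A^{(\lambda_0)}\oplus\cdots\oplus\mathbb A^{(\lambda_{n-1})}$, and let $t_i(w)$ be the function $(1-zw)^{-\lambda_i}$ in the $i$th summand. Let $\mu=(\mu_{i,j})_{i,j=0}^{n-1}$ be an upper triangular complex matrix with $\mu_{i,i}=1$ and $\mu_{i,i+1}\neq0$. The curve $t$ with frame
\[
\gamma_j=\sum_{i=0}^{j}\mu_{i,j}\,t_i^{(j-i)},\qquad 0\leq j\leq n-1,
\]
is called quasi-homogeneous, with atoms $t_0,\ldots,t_{n-1}$ and valency $\Lambda(t)=\Lambda$.
\end{defn}

This is \cite[Definition 1.2]{JJM}, normalized as in Section 2.1 of that paper. The condition $\mu_{i,i+1}\neq0$ is implicit there. It is needed for the operators to lie in the flag class $\mathcal FB_n(\mathbb D)$ of \cite{JJKM}, and it is used in \cite[Lemma 2.6]{JJM} and in the normalization preceding the main theorem. Example \ref{ex} shows that the theorem is false without it. We allow $\Lambda=0$ because this value occurs in an example and in the proofs of \cite{JJM}, although the definition there asks for $\Lambda>0$.

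The second fundamental forms of neighbouring atoms are \cite[(1.4)]{JJM}
\begin{equation}\label{sff}
\theta_{i,i+1}(w)=\frac{\mu_{i,i+1}\,\mathcal K_i(w)\,d\bar w}
{\Big(\frac{\|t_{i+1}(w)\|^2}{\|t_i(w)\|^2}-|\mu_{i,i+1}|^2\,\mathcal K_i(w)\Big)^{1/2}},
\qquad \mathcal K_i(w)=\frac{-\lambda_i}{(1-|w|^2)^2}.
\end{equation}
The main theorem of \cite{JJM}, restated as Theorem \ref{main} below, is a dichotomy. If $\Lambda(t)\geq2$, the curve splits into its atoms up to similarity. If $\Lambda(t)<2$, it is determined within its similarity class by the forms \eqref{sff}.

The proof in \cite{JJM} works with the block matrix of $T$. It shows that intertwiners are triangular by using the quasi-nilpotence of certain commutators. It then decides which blocks and products of blocks lie in the ranges of Rosenblum operators, and constructs elements of the commutant. It ends with a case analysis in the valency and the rank, written out up to $n=5$. The theorem is recalled in \cite{JJK}, which goes on to treat a different class. We know of no other approach to it in arbitrary rank.

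The proof given here does not use the operator $T$, or even its boundedness. It rests on three observations.
\begin{enumerate}
\item Pairing with the frame of $t$ is a triangular matrix $\Gamma$ of constant coefficient differential operators, whose inverse has the same form.
\item If $\Lambda\geq2$, then $\Gamma$ is bounded and invertible, and $\Gamma^*$ is the required similarity.
\item The adjoint of any intertwiner is $\tilde\Gamma^{-1}\Phi\Gamma$ for a holomorphic matrix function $\Phi$. If $\Lambda<2$, boundedness forces the leading coefficients of positive order to vanish. For a similarity, this says that $\mu$ and $\tilde\mu$ are conjugate by a diagonal matrix.
\end{enumerate}

Several of the ingredients are known. The operator $\Gamma$ comes from the work of Kor\'anyi and Misra \cite{KM1,KM2} on homogeneous operators, where $\Lambda=2$, and (2) is essentially their argument. The description of intertwiners by holomorphic matrix functions goes back to \cite{CD} and to Curto and Salinas \cite{CS}. In rank two, the corner entry of an intertwiner has been identified as a first order differential expression by Ghara \cite{G}, by Yang and Ji \cite{YJ}, and by Ji and Yao \cite[Lemma 3.3]{JY}. The proof of Lemma \ref{order}(2) is the comparison of Taylor coefficients made for order one in \cite[Section 3]{YJ}, carried out for any order. A similar growth estimate underlies \cite[Lemma 3.2]{JJM}, and related results on sums of weighted differentiation operators are in \cite{ALTY}. What we add is the leading coefficient computation in (3), which replaces all the steps of \cite{JJM} listed above. No result from these papers is assumed in the proof.

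Section 2 sets up the differential operators. Section 3 contains the theorem and its proof, and Section 4 gives two applications. The following conventions are used throughout.
\begin{enumerate}
\item[(a)] $\mathcal O$ is the space of all holomorphic functions on $\mathbb D$, and $\partial=d/dz$. Elements of $\mathcal H\subseteq\mathcal O^n$ are columns $f=(f_i)$, and $\mathbb C^n\subseteq\mathcal H$ is the subspace of constant columns.
\item[(b)] $A=(a_{j,i})$ is the conjugate transpose of $\mu$. It is lower triangular, with $a_{i,i}=1$ and $a_{i+1,i}\neq0$.
\item[(c)] Objects attached to a second quasi-homogeneous curve $\tilde t$ of rank $n$ carry a tilde.
\end{enumerate}

\section{Holomorphic curves and differential operators}

\subsection{\sf Boundedness}
The monomials form an orthogonal basis of $\mathbb A^{(\lambda)}$, and
\begin{equation}\label{norm}
\|z^m\|_\lambda^2=\frac{m!}{\lambda(\lambda+1)\cdots(\lambda+m-1)}\asymp m^{1-\lambda}\qquad(m\to\infty).
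\end{equation}
The next lemma contains all the analysis that we need.

\begin{lem}\label{order}
Let $\alpha,\beta>0$ and let $k\geq0$ be an integer.
\begin{enumerate}
\item If $\beta-\alpha\geq2k$, then $\partial^k$ is bounded from $\mathbb A^{(\alpha)}$ to $\mathbb A^{(\beta)}$.
\item If $\beta-\alpha<2k$ and $L=\sum_{r=0}^k u_r\partial^r$, with $u_r\in\mathcal O$, is bounded from $\mathbb A^{(\alpha)}$ to $\mathbb A^{(\beta)}$, then $u_k=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The vectors $\partial^kz^m$ are mutually orthogonal. They vanish for $m<k$, and for $m\geq k$ we have $\|\partial^kz^m\|_\beta\leq m^k\|z^{m-k}\|_\beta=O(\|z^m\|_\alpha)$ by \eqref{norm}.

(2) Write $u_r=\sum_\ell\hat u_r(\ell)z^\ell$, with $\hat u_r(\ell)=0$ for $\ell<0$, and fix an integer $s\geq0$. For $m\geq k$, the coefficient of $z^{m-k+s}$ in $Lz^m$ is
\[
Q(m)=\sum_{r=0}^k\hat u_r(s-k+r)\,m(m-1)\cdots(m-r+1).
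\]
By orthogonality, $|Q(m)|\,\|z^{m-k+s}\|_\beta\leq\|L\|\,\|z^m\|_\alpha$. Hence $Q(m)=O(m^{(\beta-\alpha)/2})=o(m^k)$, and $\hat u_k(s)=\lim_{m\to\infty}Q(m)/m^k=0$.
\end{proof}

\subsection{\sf The frame as a differential operator}
For a lower triangular complex matrix $B=(b_{j,i})$, define $\Gamma_B:\mathcal O^n\to\mathcal O^n$ by
\[
(\Gamma_Bf)_j=\sum_{i\leq j}b_{j,i}\,\partial^{j-i}f_i.
\]
Since $\partial^{j-p}\partial^{p-i}=\partial^{j-i}$, we have $\Gamma_B\Gamma_{B'}=\Gamma_{BB'}$. In particular, $\Gamma_A$ is a bijection of $\mathcal O^n$ with inverse $\Gamma_{A^{-1}}$. It fixes each constant column, because $a_{i,i}=1$.

Differentiating the reproducing property gives $\langle f,t_i^{(k)}(\bar w)\rangle=f_i^{(k)}(w)$. Therefore
\begin{equation}\label{pair}
\langle f,\gamma_j(\bar w)\rangle=(\Gamma_Af)_j(w),\qquad f\in\mathcal H,\ w\in\mathbb D.
\end{equation}
Thus $f\perp t(\bar w)$ if and only if $(\Gamma_Af)(w)=0$.

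\begin{lem}\label{mult}
Let $X:\tilde{\mathcal H}\to\mathcal H$ be a bounded operator with $X\tilde t(w)\subseteq t(w)$ for all $w\in\mathbb D$. Then there is a holomorphic $n\times n$ matrix function $\Phi$ on $\mathbb D$ such that
\[
X^*f=\Gamma_{\tilde A}^{-1}\,\Phi\,\Gamma_Af,\qquad f\in\mathcal H.
\]
If $X$ is invertible, then so is $\Phi(w)$ for every $w$.
\end{lem}

\begin{proof}
Define $\Phi(w)\xi=(\Gamma_{\tilde A}X^*\xi)(w)$ for $\xi\in\mathbb C^n$. This is holomorphic in $w$. Given $f$ and $w$, take $\xi=(\Gamma_Af)(w)$. Then $\Gamma_A(f-\xi)$ vanishes at $w$, so $f-\xi\perp t(\bar w)$, and hence $X^*(f-\xi)\perp\tilde t(\bar w)$. This says that
\[
(\Gamma_{\tilde A}X^*f)(w)=\Phi(w)\xi=\Phi(w)(\Gamma_Af)(w).
\]
If $X$ is invertible, then $X^*f$ can be any constant column, so $\Phi(w)$ is onto.
\end{proof}

\section{Canonical model under similarity}

The following is \cite[Theorem 3.1]{JJM}.

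\begin{thm}\label{main}
Let $t$ and $\tilde t$ be quasi-homogeneous holomorphic curves of rank $n$.
\begin{enumerate}
\item When $\Lambda(t)\geq2$, the curves $t$ and $t_0\oplus\cdots\oplus t_{n-1}$ are similar.
\item When $\Lambda(t)=\Lambda(\tilde t)<2$ and $\theta_{i,i+1}=\tilde\theta_{i,i+1}$ for $0\leq i\leq n-2$, the curves $t$ and $\tilde t$ are similar if and only if $t=\tilde t$.
\end{enumerate}
\end{thm}

\subsection{\sf The Key Lemma}
The idea is to look only at the highest non-zero diagonal of $\Phi$.

\begin{lem}\label{key}
Suppose that $\Lambda(t)=\Lambda(\tilde t)=\Lambda<2$ and $\tilde\lambda_0\leq\lambda_0$. Let $\Phi=(\phi_{p,q})$ be a holomorphic matrix function on $\mathbb D$ which is not strictly lower triangular, and suppose that $Y=\Gamma_{\tilde A}^{-1}\Phi\Gamma_A$ is bounded from $\mathcal H$ to $\tilde{\mathcal H}$. Then $\tilde\lambda_0=\lambda_0$, the matrix $\Phi$ is lower triangular, and its diagonal part $D$ satisfies
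\begin{equation}\label{conj}
DA=\tilde AD.
\end{equation}
\end{lem}

\begin{proof}
Let $d\geq0$ be the largest value of $q-p$ for which $\phi_{p,q}\not\equiv0$. For now, let $D$ denote the matrix obtained from $\Phi$ by replacing the entries with $q-p\neq d$ by zero. We shall prove \eqref{conj}, and then that $d=0$.

Put $B=\tilde A^{-1}$. The block $Y_{j,i}:\mathbb A^{(\lambda_i)}\to\mathbb A^{(\tilde\lambda_j)}$ of $Y$ is bounded and is given by
\[
Y_{j,i}\,g=\sum_{p\leq j,\ q\geq i}b_{j,p}\,a_{q,i}\;\partial^{j-p}\big(\phi_{p,q}\,\partial^{q-i}g\big).
\]
Set $k=j-i+d$. A non-zero term of this sum has order $(j-p)+(q-i)\leq k$, with equality exactly when $q-p=d$. So for $k\geq0$ the Leibniz rule gives
\begin{equation}\label{symbol}
Y_{j,i}=(BDA)_{j,i}\,\partial^k+\text{terms of lower order},
\end{equation}
with holomorphic coefficients.

If $k>0$, then $\tilde\lambda_j-\lambda_i\leq(j-i)\Lambda\leq k\Lambda<2k$, and Lemma \ref{order}(2) gives $(BDA)_{j,i}=0=D_{j,i}$. If $k\leq0$, then $(BDA)_{j,i}=D_{j,i}$ simply because $A$ and $B$ are lower triangular with unit diagonal. Hence $BDA=D$, which is \eqref{conj}.

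Now choose $j,i$ with $D_{j,i}\not\equiv0$. Then $k=0$, and $Y_{j,i}$ is multiplication by $D_{j,i}$ by \eqref{symbol}. Lemma \ref{order}(2) therefore forces
\[
0\leq\tilde\lambda_j-\lambda_i=(\tilde\lambda_0-\lambda_0)-d\Lambda.
\]
Thus $\tilde\lambda_0=\lambda_0$ and $d\Lambda=0$. This finishes the proof if $\Lambda>0$.

If $\Lambda=0$, note that \eqref{conj} gives $D(A-I)^r=(\tilde A-I)^rD$ for $0\leq r<n$. Since the subdiagonal entries of $A$ and $\tilde A$ are non-zero, both powers have as their range the span of the last $n-r$ coordinate vectors. Each $D(w)$ preserves these spans, so it is lower triangular, and again $d=0$.
\end{proof}

\subsection{\sf Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Here $\lambda_j-\lambda_i\geq2(j-i)$ for $j\geq i$. By Lemma \ref{order}(1), both $\Gamma_A$ and its inverse $\Gamma_{A^{-1}}$ are bounded on $\mathcal H$. Equation \eqref{pair} now reads $\langle f,\gamma_j(\bar w)\rangle=\langle\Gamma_Af,t_j(\bar w)\rangle$. So the invertible operator $\Gamma_A^*$ sends $t_j(w)$ to $\gamma_j(w)$ for all $j$ and $w$.

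(2) Equal curves are similar. Conversely, suppose that $t$ and $\tilde t$ are similar. By symmetry we may assume that $\tilde\lambda_0\leq\lambda_0$. Choose an invertible $X$ with $X\tilde t=t$, and let $\Phi$ be as in Lemma \ref{mult}. Since $\Phi(0)$ is invertible, Lemma \ref{key} applies. It shows that the two curves have the same atoms, and that $C=D(0)=\operatorname{diag}(c_0,\ldots,c_{n-1})$ is invertible with
\begin{equation}\label{C}
CA=\tilde AC.
\end{equation}
At $w=0$, formula \eqref{sff} becomes
\[
\theta_{i,i+1}(0)=\frac{-\lambda_i\,\mu_{i,i+1}}{(1+\lambda_i|\mu_{i,i+1}|^2)^{1/2}}\,d\bar w.
\]
This determines both the argument and the modulus of $\mu_{i,i+1}$. Hence $a_{i+1,i}=\tilde a_{i+1,i}\neq0$, and the $(i+1,i)$ entry of \eqref{C} gives $c_{i+1}=c_i$. So $C$ is a non-zero scalar, $A=\tilde A$, and $t=\tilde t$.
\end{proof}

\section{Applications}

We record two consequences of the argument. Neither is needed for Theorem \ref{main}.

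\subsection{\sf Strong irreducibility}
The Key Lemma does not require invertibility, so it also applies to idempotents. This recovers \cite[Lemma 3.4(2)]{JJM}.

\begin{cor}
If $\Lambda(t)<2$, then $0$ and $I$ are the only bounded idempotents $P$ with $Pt(w)\subseteq t(w)$ for all $w\in\mathbb D$.
\end{cor}

\begin{proof}
By Lemma \ref{mult}, $P^*=\Gamma_A^{-1}\Phi\Gamma_A$. Applying $(P^*)^2=P^*$ to constant columns gives $\Phi^2=\Phi$. If $\Phi$ is strictly lower triangular, it is therefore zero. Otherwise Lemma \ref{key} shows that $\Phi$ is lower triangular and $DA=AD$, so each $D(w)$ is a scalar matrix. The idempotent $\Phi(w)$ then has a single eigenvalue and equals $0$ or $I$. By continuity, the same alternative holds for all $w$.
\end{proof}

\subsection{\sf Vanishing second fundamental forms}
When $\Lambda>0$, the condition $\mu_{i,i+1}\neq0$ was not used in deriving \eqref{C}. So the classification extends to curves for which it fails.

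\begin{cor}
Let $t$ and $\tilde t$ be as in Definition \ref{def}, except that $\mu_{i,i+1}$ and $\tilde\mu_{i,i+1}$ may vanish, and let $0<\Lambda(t)=\Lambda(\tilde t)<2$. Then $t$ and $\tilde t$ are similar if and only if $\lambda_0=\tilde\lambda_0$ and $\tilde\mu=R\mu R^{-1}$ for an invertible diagonal matrix $R$.
\end{cor}

\begin{proof}
For necessity, take adjoints in \eqref{C}. Conversely, $R=\operatorname{diag}(r_0,\ldots,r_{n-1})$ acts as a bounded invertible operator on $\mathcal H$, and $R\gamma_j=r_j\tilde\gamma_j$.
\end{proof}

Theorem \ref{main}(1) also holds for these curves, with the same proof. Theorem \ref{main}(2) does not.

\begin{ex}\label{ex}
Let $n=3$ and $1\leq\Lambda<2$. Let $t$ and $\tilde t$ have the frames $\{t_0,\,t_1,\,t_0''+t_2\}$ and $\{t_0,\,t_1,\,2t_0''+t_2\}$. All the forms \eqref{sff} vanish, and $\operatorname{diag}(2,1,1)$ carries $t$ onto $\tilde t$. But $t\neq\tilde t$, because $t_0''(0)\notin t(0)$. Both curves come from bounded operators. Indeed, the only off-diagonal entry of $T^*=\Gamma_A^{-1}z\Gamma_A$ is a multiple of $\partial:\mathbb A^{(\lambda_0)}\to\mathbb A^{(\lambda_2)}$, which is bounded by Lemma \ref{order}(1), and the same holds for $\tilde T^*$.
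\end{ex}

\end{document}
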